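# A positive answer to Woodin's question on the first failure of GCH at $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodin asked whether, with no inner model with a strong cardinal, one can have GCH below $\aleph_\omega$ and $2^{\aleph_\omega}\ge\aleph_{\omega+3}$, together with an inner model in which $\aleph_\omega$ is measurable and already has $\aleph_{\omega+3}$ subsets. We show that one can. The construction gives $2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$ for any countable $\alpha\ge1$. Its main ingredient is a new extender-based Prikry forcing that adds many Cohen subsets of $\kappa$ over the ground model while preserving all cardinals above $\kappa$.

## 1. Introduction

In the early 1990s Woodin asked the following question, recorded by Benhamou and Gitik in [1].

> Assuming that there is no inner model with a strong cardinal, can there be a model $\mathcal M$ in which GCH holds below $\aleph_\omega$ and $2^{\aleph_\omega}\ge\aleph_{\omega+3}$, with an inner model $\mathcal N$ in which $\kappa=\aleph_\omega^{\mathcal M}$ is measurable and $2^\kappa\ge\aleph_{\omega+3}^{\mathcal M}$?

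### Previous results

Magidor [11] showed that GCH can first fail at $\aleph_\omega$. Woodin obtained this, with $2^{\aleph_\omega}=\aleph_{\omega+2}$, from a $(\kappa+2)$-strong cardinal (see [9]). His construction passes through a model in which $\kappa$ is measurable and $2^\kappa=\kappa^{++}$, so it settles the analogue of the question for $\aleph_{\omega+2}$. Gitik and Magidor [8] obtained all countable successor gaps by extender-based Prikry forcing, which singularizes $\kappa$ and enlarges $2^\kappa$ simultaneously.

Benhamou and Gitik [1] proved that this forcing does not provide the intermediate model $\mathcal N$. In the Gitik–Magidor extender-based Prikry extension, every new subset of $\kappa$ singularizes $\kappa$. In Merimovich's version [12], every sequence of $\kappa^{++}$ distinct subsets of $\kappa$ does. They also showed that Prikry forcing with a suitable ultrafilter can add $\kappa^+$ Cohen subsets of $\kappa$ over a model of GCH, and $\kappa^{++}$ of them over a model where $2^\kappa=\kappa^{++}$ already holds. The difficulty of the problem is also the subject of [7].

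The recent absorption theorems of [3, 4] concern strongly compact and supercompact Prikry forcing. These forcings need much larger cardinals and collapse $\kappa^+$. To my knowledge, Woodin's question has remained open.

### New results

Fix $1\le\alpha<\omega_1$ and write $\lambda=\kappa^{+\alpha+1}$. Our hypothesis is:

$(*_\alpha)$ GCH holds, and there is a definable elementary embedding $j:V\to M$ with critical point $\kappa$ such that ${}^\kappa M\subseteq M$ and $(\kappa^{+\alpha+1})^M=\lambda$. If $\alpha$ is infinite, we also require $H(\lambda)\subseteq M$.

This holds if GCH holds and $\kappa$ is $(\kappa+\alpha+1)$-strong. For finite $\alpha$, it is the hypothesis used in [5] just to obtain a measurable $\kappa$ with $2^\kappa=\lambda$.

**Theorem A.** *Assume $(*_\alpha)$. There are set-generic extensions $V\subseteq\mathcal N\subseteq\mathcal M$, all with the same cardinals $\ge\kappa$, such that:*

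1. *$\mathcal N$ has the same cofinalities as $V$, and in $\mathcal N$ the cardinal $\kappa$ is measurable and $2^\kappa=\lambda$.*
2. *In $\mathcal M$, $\kappa=\aleph_\omega$, GCH holds below $\aleph_\omega$, and $2^{\aleph_\omega}=\lambda=\aleph_{\omega+\alpha+1}$.*

**Corollary B.** *Woodin's question has a positive answer, relative to the consistency of ZFC + GCH + "there is a $(\kappa+3)$-strong cardinal $\kappa$".*

Without collapses, the construction does what [1] showed the usual extender-based forcings cannot do.

**Theorem C.** *Assume $(*_\alpha)$. There is a cofinality-preserving extension satisfying GCH which has a $\kappa^{++}$-cc, cardinal-preserving forcing that gives $\kappa$ cofinality $\omega$, adds no bounded subsets of $\kappa$, and adds a generic for $\mathrm{Add}(\kappa,\lambda)$.*

### The idea and its sources

As in Merimovich's forcing, a condition contains a function $f$ on a set $d\in[\lambda]^\kappa$. For us, $f:d\to2$ is a provisional guess at the Cohen generic. Each Prikry step flips the values of $f$ on a set $x\in[d]^{<\kappa}$. We construct coherent measures for which almost every $x$ misses any given coordinate, yet moves $f$ into any given dense open set. The guesses then converge to a Cohen generic.

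In the ultrapower, Merimovich's Prikry step acts on the coordinates in $j``d$. Ours acts only on coordinates in $j(d)\setminus j``d$, and so escapes the obstruction in [1].

We use Hamkins's lottery sums [10] and a two-step lifting argument from [1]. An ultrafilter whose Prikry forcing adds one Cohen set goes back to [2]. Lemma 2 is a form of Ben Shalom's main construction in [5], for which we give a short proof. The arrangement of the collapses follows [8] and ideas of Shelah [13], and guiding generics are due to Woodin.

### Conventions

We write $q\le p$ when $q$ is stronger. A poset is $\mu$-closed if descending sequences of length $<\mu$ have lower bounds. $\mathrm{Add}(\mu,X)$ is the poset of partial functions from $X$ to $2$ of size $<\mu$, and we identify a generic filter on it with its union. For a $2$-valued function $f$, the function $f\oplus x$ is obtained by flipping its values on $x\cap\operatorname{dom}f$. The characteristic function of $y$ is $1_y$.

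We use standard facts on Easton iterations and lifting embeddings [6]. In particular, suppose ${}^\kappa M\subseteq M$. If $H\in V$ is $M$-generic, then $M[H]$ is closed under $\kappa$-sequences in $V$. If $H$ is $V$-generic for a $\kappa^+$-cc poset belonging to $M$, then $M[H]$ is closed under $\kappa$-sequences in $V[H]$.

## 2. Two lemmas on embeddings

Let $j:V\to M$ have critical point $\kappa$. Say that $j$ is *generated by* $S\in M$ if every element of $M$ is $j(F)(a)$ for some $a\in S$ and some function $F$ on $V_\kappa$. A lift of $j$ to a generic extension is generated by the same set.

**Lemma 1.** *Suppose $2^\kappa=\kappa^+$, $j$ is generated by $S$, and $\mu=\max(\kappa,|S|^M)$. Let $V'$ be a cardinal-preserving generic extension of $V$. Let $M'\subseteq V'$ be a generic extension of $M$ by a poset in $H(j(\kappa)^+)^M$, closed under $\kappa$-sequences in $V'$. (Both extensions may be trivial.)*

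*If $M'$ satisfies that $R$ is a $\mu^+$-closed poset of size at most $j(\kappa)$, then every condition of $R$ belongs to an $M'$-generic filter in $V'$.*

*Proof.* We may assume that the underlying set of $R$ is contained in $j(\kappa)$. Every subset of $R$ in $M'$ has a name of the form $j(F)(a)$, where $F:V_\kappa\to H(\kappa^+)$ and $a\in S$. For fixed $F$, the intersection of the dense open sets so named is a dense set in $M'$. There are only $\kappa^+$ functions $F$, and $R$ is $\kappa^+$-closed in $V'$. So a descending sequence of length $\kappa^+$ can meet all these intersections. ∎

**Lemma 2.** *Suppose $j$ is generated by some set, ${}^\kappa M\subseteq M$, and $\kappa<\lambda<\min(\kappa^{+\kappa},j(\kappa))$. There is an injection $e:j(\lambda)\to j(\kappa)$ such that*

- *$e(j(\gamma))=\gamma$ for all $\gamma<\lambda$, and*
- *$e\restriction j(d)\in M$ for all $d\in[\lambda]^{\le\kappa}$.*

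*Proof.* By induction on $\delta\le\lambda$ we construct injections $e_\delta:j(\delta)\to j(\kappa)$ such that $e_\delta\restriction j(d)\in M$ for all $d\in[\delta]^{\le\kappa}$. For $\delta\le\kappa$ take the identity. If $\delta>\kappa$ is not a cardinal, fix a bijection $b:\delta\to|\delta|$ and put $e_\delta=e_{|\delta|}\circ j(b)$.

Suppose $\delta>\kappa$ is a cardinal. Since $\delta<\kappa^{+\kappa}$, we have $\operatorname{cf}\delta\ne\kappa$. Hence $j(\delta)=\sup j``\delta$: this is clear if $\operatorname{cf}\delta<\kappa$, and otherwise every $F:V_\kappa\to\delta$ is bounded. For $\beta<j(\delta)$, let $\gamma(\beta)$ be the least $\gamma$ with $\beta<j(\gamma)$. Using Gödel pairing on $j(\kappa)$, define the injection
$$e_\delta(\beta)=\langle\gamma(\beta),\,e_{\gamma(\beta)}(\beta)\rangle .$$

Given $d\in[\delta]^{\le\kappa}$, let
$$Z=\{\gamma<\delta:\gamma=\sup\{\xi+1:\xi\in d\cap\gamma\}\}.$$
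Then $|Z|\le\kappa$. If $\beta\in j(d)$, then $\beta\in j(d\cap\gamma(\beta))$, so $\gamma(\beta)\in Z$ by minimality. Therefore $e_\delta\restriction j(d)$ can be computed from $j(d)$ and
$$\langle(\gamma,\ j(\gamma),\ e_\gamma\restriction j(d\cap\gamma)):\gamma\in Z\rangle .$$
This sequence belongs to $M$ by the induction hypothesis and the closure of $M$.

Finally, put $e(j(\gamma))=\gamma$, and $e(\beta)=\lambda+e_\lambda(\beta)$ for $\beta\notin j``\lambda$. This works because $j(d)\cap j``\lambda=j``d$ and $j\restriction d\in M$. ∎

## 3. The preparation

From now on, $V_0$ is the model satisfying $(*_\alpha)$, with witness $j_0:V_0\to M_0$. We may assume that $j_0$ is generated by $\lambda$. Indeed, by GCH the hull $\{j_0(F)(a):a<\lambda\}$ includes ${}^\kappa\lambda$ and $H(\lambda)^{M_0}$, so its transitive collapse still witnesses $(*_\alpha)$.

Call $\rho$ *good* if it is inaccessible and GCH holds on $[\rho,\rho^{+\alpha+2}]$.

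**Proposition 3.** *There is a cofinality-preserving extension $V$ of $V_0$ with the following properties.*

(a) *CH holds, and GCH holds at all cardinals $\ge\kappa$.*

(b) *There is $j_1:V\to M_1$ with critical point $\kappa$, generated by $\lambda$, such that ${}^\kappa M_1\subseteq M_1$, $(\kappa^{+\alpha+1})^{M_1}=\lambda$, and $\kappa$ is good in $M_1$. If $\alpha$ is infinite, then $H(\lambda)\subseteq M_1$.*

(c) *There is a $\kappa$-complete ultrafilter $W$ on $[\kappa]^{<\kappa}$ such that:*

- (W1) *for each $\xi<\kappa$, almost every $y$ omits $\xi$;*
- (W2) *for each dense $D\subseteq\mathrm{Add}(\kappa,\kappa)$, the function $1_y$ extends a member of $D$ for almost every $y$.*

(d) *$\mathrm{Add}(\kappa,\lambda)$ forces that $\kappa$ is measurable.*

*Proof.* Let $\mathbb B$ be the Easton iteration of length $\kappa$ which at each inaccessible $\delta$ uses the lottery sum of three options:
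$$\text{trivial forcing},\qquad\mathrm{Add}(\delta,\delta),\qquad\mathrm{Add}(\delta,\delta^{+\alpha+1}).$$
That is, the generic chooses one option and forces with it. The poset $\mathbb B$ is countably closed, $\kappa$-cc, of size $\kappa$, and preserves cofinalities. Let $V=V_0[G_0]$ be a $\mathbb B$-generic extension. Then (a) holds.

(b) In $j_0(\mathbb B)$, use $G_0$ below $\kappa$ and choose the trivial option at $\kappa$. The remaining iteration has size $j_0(\kappa)$ in $M_0[G_0]$, and is closed there up to the next inaccessible, which is above $\lambda$. Lemma 1 gives a generic for it in $V$. The resulting lift $j_1$ of $j_0$ is as required. For the last clause, note that every element of $H(\lambda)^V$ has a name in $H(\lambda)^{V_0}$.

(c) Let $i_1:V_0\to N_1$ be the ultrapower by a normal measure $U$ on $\kappa$. Let $i_{12}:N_1\to N_2$ be the ultrapower by $i_1(U)$. Put $i_2=i_{12}\circ i_1$ and $\kappa'=i_1(\kappa)$. Both $i_1$ and $i_2$ are generated by singletons.

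As in (b), lift $i_1$ to $V\to N_1[G_1]$ with $G_1\in V$. By Lemma 1 there is $h:\kappa'\to2$ in $V$ which is $\mathrm{Add}(\kappa',\kappa')$-generic over $N_1[G_1]$ and is zero on $\kappa$.

The models $N_2\subseteq N_1$ have the same $V_{\kappa'+1}$. So $G_1*h$ is $N_2$-generic for the first $\kappa'+1$ stages of $i_2(\mathbb B)$, with the second option chosen at $\kappa'$. By Lemma 1, extend it to an $N_2$-generic $G_2\in V$ for $i_2(\mathbb B)$. Then $i_{12}$ lifts to $N_1[G_1]\to N_2[G_2]$, and hence $i_2$ lifts too. Define
$$W=\{X\subseteq[\kappa]^{<\kappa}:h^{-1}\{1\}\in i_2(X)\}.$$
(W1) holds since $h$ is zero on $\kappa$. If $D$ is dense, then $h$ extends some $a\in i_1(D)$. As $a$ has rank below $\kappa'$, we have $a=i_{12}(a)\in i_2(D)$. This gives (W2).

(d) Let $g:\lambda\to2$ be $\mathrm{Add}(\kappa,\lambda)$-generic over $V$. In $j_0(\mathbb B)$, use $G_0$ below $\kappa$, and choose the third option at $\kappa$, with generic $g$. By Lemma 1, in $V[g]$ we can complete this to a generic and lift $j_0$ to $j':V\to M'$. The model $M'$ is closed under $\kappa$-sequences in $V[g]$.

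Now $g$ is a condition in $\mathrm{Add}(j_0(\kappa),j_0(\kappa))^{M'}$. By Lemma 1 there is an $M'$-generic $h'\supseteq g$ for this poset in $V[g]$. Let $e\in V_0$ be given by Lemma 2 for $j_0$, and put $g'=h'\circ e$.

We claim that $g'$ is $M'$-generic for $j'(\mathrm{Add}(\kappa,\lambda))$. A maximal antichain $A\in M'$ has the form $j'(F)(a)$, where each of the at most $\kappa$ values of $F$ is a maximal antichain of $\mathrm{Add}(\kappa,\lambda)$. By the chain conditions, a single $d\in[\lambda]^\kappa\cap V_0$ includes the domains of all members of these antichains. So all members of $A$ have domain contained in $j_0(d)$. Since $e\restriction j_0(d)$ is an injection belonging to $M'$, the function $g'\restriction j_0(d)$ is Cohen generic over $M'$. It therefore extends a member of $A$.

Finally, $g'(j_0(\gamma))=h'(\gamma)=g(\gamma)$ for all $\gamma<\lambda$. Thus $j'(a)\subseteq g'$ for every condition $a\subseteq g$. So $j'$ lifts to $V[g]$, definably in $V[g]$. ∎

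We work in this model $V$ until Section 8.

## 4. The measures

Let $k:M_1\to M_2$ be the ultrapower of $M_1$ by $j_1(W)$. Let $w$ be the element represented by the identity, and put $j=k\circ j_1$. Then $M_2$ is closed under $\kappa$-sequences, $M_2$ and $M_1$ agree below rank $j_1(\kappa)>\lambda$, and $j$ is generated by $\lambda\times\{w\}$. By (W1), $w\cap j_1(\kappa)=\emptyset$.

Let $e$ be given by Lemma 2 for $j_1$. For $d\in[\lambda]^\kappa$, put $e^d=e\restriction j_1(d)\in M_1$ and
$$x_d=\{\beta\in j(d):k(e^d)(\beta)\in w\}.$$
This set belongs to $M_2$ and has size less than $j(\kappa)$ there. If $d\subseteq d'$, then $x_{d'}\cap j(d)=x_d$.

A *$d$-object* is a tuple $\nu=(\rho,y,u,x)$ in which

- $\rho<\kappa$ is good;
- $y\in[\kappa]^{<\kappa}$;
- $u$ is a partial function from $d$ to $\kappa$ of size $<\kappa$;
- $x\in[d]^{<\kappa}$.

We write $\rho(\nu)$ and $x(\nu)$ for the first and last entries. The set $O_d$ of $d$-objects has size $\kappa$. For $d\subseteq d'$ and $\nu\in O_{d'}$, let $\nu\restriction d=(\rho,y,u\restriction d,x\cap d)$. Define
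$$\sigma_d=(\kappa,\ w,\ (j\restriction d)^{-1},\ x_d)\in j(O_d),\qquad U_d=\{X\subseteq O_d:\sigma_d\in j(X)\}.$$
Each $U_d$ is a $\kappa$-complete ultrafilter. For a function $F$ on $O_d$, write $[F]=j(F)(\sigma_d)$.

**Lemma 4.**

1. *If $d\subseteq d'$, then restriction projects $U_{d'}$ to $U_d$, and $[\nu\mapsto F(\nu\restriction d)]=[F]$. Every element of $M_2$ is $[F]$ for some $d$ and some $F$ on $O_d$.*
2. *$[\nu\mapsto\rho(\nu)]=\kappa$. In particular, if $F(\nu)\in V_{\rho(\nu)}$ almost everywhere, then $F$ is constant almost everywhere.*
3. *For each $\gamma\in d$, almost every $\nu$ satisfies $\gamma\notin x(\nu)$.*
4. *For each $f:d\to2$ and each dense $D\subseteq\mathrm{Add}(\kappa,d)$, the function $f\oplus x(\nu)$ extends a member of $D$ for almost every $\nu$.*

*Proof.* (1) The restriction of $\sigma_{d'}$ to $j(d)$ is $\sigma_d$. An element $j(F')(a,w)$ of $M_2$, with $a<\lambda$, is represented by $(\rho,y,u,x)\mapsto F'(u(a),y)$ whenever $a\in d$.

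(2) The first assertion is immediate. In the second, $[F]\in V_\kappa$, so $j$ fixes $[F]$.

(3) We have $k(e^d)(j(\gamma))=k(e(j_1(\gamma)))=k(\gamma)=\gamma\notin w$.

(4) Work in $M_1$. For $a\in\mathrm{Add}(j_1(\kappa),j_1(\kappa))$, define $a^*\in\mathrm{Add}(j_1(\kappa),j_1(d))$ by
$$a^*(\beta)=j_1(f)(\beta)+a(e^d(\beta))\pmod 2,$$
whenever $e^d(\beta)\in\operatorname{dom}a$. Since $e^d$ is injective, every extension of $a^*$ is $b^*$ for some $b\le a$. So the set of $a$ such that $a^*\in j_1(D)$ is dense.

By (W2), for $j_1(W)$-almost every $y$, the function $j_1(f)\oplus(e^d)^{-1}[y]$ extends a member of $j_1(D)$. By Łoś's theorem, $j(f)\oplus x_d$ extends a member of $j(D)$. ∎

## 5. The forcing

### The collapses

Let $I=\{1\}\cup\{\beta+2:\beta\le\alpha\}$. Write $I$ as an increasing union of finite sets $I_n$, $n\ge1$, each containing $1$ and $\alpha+2$. If $\alpha$ is finite, take $I_n=I$. For good $\rho$, let
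$$C_n(\rho)=\prod\{\mathrm{Col}(\rho^{+\xi},\rho^{+(\eta-1)}):\xi<\eta\text{ are consecutive in }I_n\text{ and }\xi+1<\eta\}.$$
For finite $\alpha$, which suffices for Woodin's question, $C_n(\rho)$ is trivial. For inaccessible $\tau>\rho$, put
$$Q_n(\rho,\tau)=C_n(\rho)\times\mathrm{Col}(\rho^{+\alpha+2},{<}\tau)\quad(n\ge1),\qquad Q_0(\omega,\tau)=\mathrm{Col}(\omega_1,{<}\tau).$$
Each $Q_n(\rho,\tau)$ is $\rho^+$-closed and is contained in $V_\tau$.

Let $\mathbb C_n=C_n(\kappa)$. By Proposition 3(b), this poset is the same in $V$ and in $M_2$. By Lemma 1, fix an $M_2$-generic filter $K\in V$ on $\mathrm{Col}(\lambda^+,{<}j(\kappa))^{M_2}$. Set
$$R_n=\mathbb C_n\times K\subseteq Q_n(\kappa,j(\kappa))^{M_2}.$$
We need three properties.

- **(R1)** $R_n$ is $\kappa^+$-closed. Indeed, a descending sequence from $K$ of length at most $\kappa$ lies in $M_2$, so its union lies in $K$ by genericity.

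- **(R2)** If $D\in M_2$ is dense open in $Q_n(\kappa,j(\kappa))^{M_2}$, then $D\cap R_n$ is dense in $R_n$. Indeed, for each $c\in\mathbb C_n$, the filter $K$ meets the dense open set $\{b:\exists c'\le c\ (c',b)\in D\}$ below any given member of $K$.

- **(R3)** If $\theta>\kappa$ is regular, then for all large $n$ we can write $\mathbb C_n=\mathbb C_n^-\times\mathbb C_n^+$, where $|\mathbb C_n^-|\le\theta$ and $\mathbb C_n^+$ is $\theta^+$-closed. If $\theta>\lambda$, take $\mathbb C_n^+$ trivial. Otherwise $\theta^+=\kappa^{+\xi}$ for some $\xi\in I$, and we split the product at $\xi$ once $\xi\in I_n$.

### Stems and trees

A *stem of length $\ell$* is a sequence $s=\langle\rho_1,\dots,\rho_\ell;c_0,\dots,c_\ell\rangle$, where $\rho_1<\dots<\rho_\ell<\kappa$ are good and $c_i\in Q_i(\rho_i,\rho_{i+1})$. Here we read $\rho_0=\omega$ and $\rho_{\ell+1}=\kappa$. Write $s'\le s$ if the two stems have the same $\rho_i$ and $c_i'\le c_i$ for all $i$.

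If $\rho$ is good, $s\in V_\rho$ and $c\in Q_{\ell+1}(\rho,\kappa)$, then appending $\rho$ and $c$ gives a stem $s^\frown(\rho,c)$. Every stem of length $\ell+1$ has this form. There are $\kappa$ stems.

A *$d$-tree* is a nonempty $T\subseteq O_d^{<\omega}$, closed under initial segments, such that $\{\nu:\vec\nu^\frown\nu\in T\}\in U_d$ for all $\vec\nu\in T$. An intersection of fewer than $\kappa$ many $d$-trees is a $d$-tree. Any $2$-colouring of a $d$-tree is constant on each level of some $d$-subtree. To see this, homogenize each level by backward induction and intersect the resulting trees.

### Conditions

A condition in $\mathbb P$ of length $\ell$ is a tuple $p=(s,f,T,\langle F_n:\ell<n<\omega\rangle)$ such that:

1. $s$ is a stem of length $\ell$.
2. $f:d\to2$ for some $d\in[\lambda]^\kappa$, and $T$ is a $d$-tree.
3. $F_n$ is a function on $O_d$, with $F_n(\nu)\in Q_n(\rho(\nu),\kappa)$ and $[F_n]\in R_n$.
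4. For each $\langle\nu_{\ell+1},\dots,\nu_n\rangle\in T$, successively appending the pairs $(\rho(\nu_i),F_i(\nu_i))$ to $s$ gives a stem.

We use superscripts, as in $d^p$ and $T^p$, for the components of $p$.

For conditions of the same length $\ell$, say that $q$ is a *direct extension* of $p$, written $q\le^*p$, if $s^q\le s^p$, $f^q\supseteq f^p$, and for every $\langle\nu_{\ell+1},\dots,\nu_n\rangle\in T^q$,
$$\langle\nu_{\ell+1}\restriction d^p,\dots,\nu_n\restriction d^p\rangle\in T^p\quad\text{and}\quad F_n^q(\nu_n)\le F_n^p(\nu_n\restriction d^p).$$

For $\langle\nu\rangle\in T$, the *one-step extension* of $p$ by $\nu$ is
$$p^\frown\nu=\Big(s^\frown(\rho(\nu),F_{\ell+1}(\nu)),\ \ f\oplus x(\nu),\ \ \{\vec\mu:\nu^\frown\vec\mu\in T\},\ \ \langle F_n:n>\ell+1\rangle\Big).$$
Iterating defines $p^\frown\vec\nu$ for $\vec\nu\in T$. Put $q\le p$ if $q\le^*p^\frown\vec\nu$ for some $\vec\nu\in T^p$.

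If $q\le^*p$ and $\langle\nu\rangle\in T^q$, then $q^\frown\nu\le^*p^\frown(\nu\restriction d^p)$. Hence $\le$ is transitive. It also follows that for each $m$, the set $\{p^\frown\vec\nu:\vec\nu\in T^p,\ |\vec\nu|=m\}$ is predense below $p$.

### Cores

Let $S_\ell$ consist of the pairs $(f,\langle r_n:n>\ell\rangle)$, where $f:d\to2$ for some $d\in[\lambda]^\kappa$ and $r_n\in R_n$. Order it coordinatewise, using reverse inclusion on $f$. By (R1), $S_\ell$ is $\kappa^+$-closed. The *core* of a condition of length $\ell$ is
$$\operatorname{core}(p)=(f^p,\langle[F_n^p]:n>\ell\rangle)\in S_\ell .$$
If $q\le^*p$, then $\operatorname{core}(q)\le\operatorname{core}(p)$.

**Lemma 5.** *Let $z=(f,\langle r_n:n>\ell\rangle)\in S_\ell$. After extending $f$ if necessary, there is a sequence $\vec F$ satisfying clause 3 with $[F_n]=r_n$ for all $n>\ell$.*

*Fix such $f$ and $\vec F$, and a stem $s$ of length $\ell$. Given fewer than $\kappa$ conditions $p_\xi$ (possibly none) with $s\le s^{p_\xi}$ and $z\le\operatorname{core}(p_\xi)$, there is $T$ such that $(s,f,T,\vec F)$ is a condition directly extending every $p_\xi$.*

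*Proof.* The first assertion follows from Lemma 4(1). For the second, build $T$ level by level. As the next object $\nu_n$, allow those $\nu$ such that

- the stem built so far lies in $V_{\rho(\nu)}$;
- for each $\xi$, the new node restricts to a node of $T^{p_\xi}$;
- for each $\xi$, $F_n(\nu)\le F_n^{p_\xi}(\nu\restriction d^{p_\xi})$.

These are fewer than $\kappa$ requirements, and each holds almost everywhere. ∎

In particular, $\le^*$ is countably closed, and two conditions with the same stem and compatible cores have a common direct extension.

## 6. The Prikry property

For $E\subseteq\mathbb P$, let
$$E^{(m)}=\{p:p^\frown\vec\nu\in E\text{ for all }\vec\nu\in T^p\text{ of length }m\}.$$
If $E$ is $\le^*$-open, so is $E^{(m)}$. Also $E^{(m+1)}=(E^{(m)})^{(1)}$.

**Lemma 6.** *If $E$ is dense and open for $\le^*$, then so is $E^{(1)}$, and hence so is every $E^{(m)}$.*

*Proof.* Fix $p$, with stem $s$ of length $\ell$. For each stem $t$ of length $\ell+1$, put
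$$Z_t=\{z\in S_{\ell+1}:z\le\operatorname{core}(q)\text{ for some }q\in E\text{ with stem }t\}.$$
This set is open. If $t'\le t$, then $Z_t\subseteq Z_{t'}$, since we may strengthen the stem of $q$ and shrink its tree without changing its core. Say that $z$ *decides* $Z_t$ if either $z\in Z_t$ or no extension of $z$ lies in $Z_t$.

*Step 1: decide all possible flips.* For $x\in[\lambda]^{<\kappa}$, the map
$$z=(f,\vec r)\longmapsto z\oplus x=(f\oplus x,\vec r)$$
is an automorphism of $S_{\ell+1}$. So the set of $z$ such that $z\oplus x$ decides $Z_t$ is dense open.

Using $\kappa^+$-closure, build a descending sequence $z_\xi=(f_\xi,\vec r_\xi)$, $\xi<\kappa$, below $(f^p,\langle[F_n^p]:n>\ell+1\rangle)$. Arrange that $z_{\xi+1}\oplus x$ decides $Z_t$ for all $t$ and all $x\in[\operatorname{dom}f_\xi]^{<\kappa}$. There are only $\kappa$ such pairs at each step.

Let $z^*=(f^*,\vec r^{\,*})$ be a lower bound with $f^*=\bigcup_\xi f_\xi$, and let $d^*=\operatorname{dom}f^*$. Since $\kappa$ is regular,
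$$z^*\oplus x\text{ decides }Z_t\text{ for all }t\text{ and all }x\in[d^*]^{<\kappa}.\tag{1}$$

*Step 2: choose the next collapse.* For $\nu\in O_{d^*}$ with $s\in V_{\rho(\nu)}$, let $D_\nu$ be the set of $c\in Q_{\ell+1}(\rho(\nu),\kappa)$ such that
$$z^*\oplus x(\nu)\in Z_{s'^\frown(\rho(\nu),c)}\quad\text{for some }s'\le s\text{ in }V_{\rho(\nu)}.$$
This set is open. To see that it is dense, fix $c$. By Lemma 5 there is a condition with stem $s^\frown(\rho(\nu),c)$ and core below $z^*\oplus x(\nu)$. Extend it directly into $E$, obtaining a stem $t=s'^\frown(\rho(\nu),c')$. Then $z^*\oplus x(\nu)$ has an extension in $Z_t$, so it lies in $Z_t$ by (1). Thus $c'\le c$ belongs to $D_\nu$.

By (R2), choose $r\in R_{\ell+1}\cap[\nu\mapsto D_\nu]$ below $[F^p_{\ell+1}]$. Apply the first part of Lemma 5 to $(f^*,r^\frown\vec r^{\,*})\in S_\ell$. We obtain $f\supseteq f^*$, with domain $d$, and $\vec F=\langle F_n:n>\ell\rangle$.

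For almost every $\nu\in O_d$, we have $F_{\ell+1}(\nu)\in D_{\nu\restriction d^*}$. By Lemma 4(2), a single $s'\le s$ witnesses this for all $\nu$ in some $A\in U_d$.

*Step 3: assemble the tree.* For $\nu\in A$, let $t_\nu=s'^\frown(\rho(\nu),F_{\ell+1}(\nu))$. Then
$$(f\oplus x(\nu),\vec r^{\,*})\le z^*\oplus(x(\nu)\cap d^*)\in Z_{t_\nu}.$$
By Lemma 5 and the openness of $E$, there is a $d$-tree $T_\nu$ with
$$(t_\nu,\ f\oplus x(\nu),\ T_\nu,\ \langle F_n:n>\ell+1\rangle)\in E.$$
By Lemma 5 again, choose $T$ with $(s',f,T,\vec F)\le^*p$. Intersect $T$ with the tree whose first level is $A$ and whose part above each $\nu\in A$ is $T_\nu$. The resulting direct extension of $p$ lies in $E^{(1)}$. ∎

**Lemma 7.** *If $D\subseteq\mathbb P$ is dense open, then $D^\infty=\bigcup_mD^{(m)}$ is dense and open for $\le^*$. Moreover, every sentence of the forcing language is decided by a direct extension of any given condition.*

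*Proof.* Let $E$ consist of the conditions that either lie in $D$ or have no direct extension in $D$. This set is dense and open for $\le^*$. Given $p$, Lemma 6 and countable closure give $q\le^*p$ in $\bigcap_mE^{(m)}$.

Colour $\vec\nu\in T^q$ according to whether $q^\frown\vec\nu\in D$. Obtain $q'$ by shrinking $T^q$ so that the colour is constant on each level. Some extension of $q'$ lies in $D$, and it directly extends $q^\frown\vec\nu$ for some $\vec\nu\in T^{q'}$. As $q^\frown\vec\nu\in E$, we get $q^\frown\vec\nu\in D$. By homogeneity, $q'\in D^{(m)}$ for $m=|\vec\nu|$.

For the last assertion, let $D$ be the set of conditions deciding the sentence. Shrink the tree once more, so that all $m$-step extensions decide it in the same way. These extensions are predense below the resulting condition, which therefore decides the sentence. ∎

## 7. The generic extension

Let $G\subseteq\mathbb P$ be generic over $V$. Its stems determine a sequence $\langle\rho_n:1\le n<\omega\rangle$, which is cofinal in $\kappa$ by density.

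### The Cohen generic

**Lemma 8.** *$V[G]$ contains a function $g:\lambda\to2$ that is $\mathrm{Add}(\kappa,\lambda)^V$-generic over $V$.*

*Proof.* Call $\gamma\in d^p$ *frozen in $p$* if $\gamma\notin x(\nu)$ for every object $\nu$ occurring in a node of $T^p$. Let $\pi(p)$ be the restriction of $f^p$ to its frozen coordinates. Both direct extensions and one-step extensions keep a frozen coordinate frozen and preserve its value. So $q\le p$ implies $\pi(q)\supseteq\pi(p)$, and $g=\bigcup_{p\in G}\pi(p)$ is a function.

Let $A\in V$ be a maximal antichain of $\mathrm{Add}(\kappa,\lambda)$, and let $p\in\mathbb P$. Since $|A|\le\kappa$, we may extend $p$ so that $A\subseteq\mathrm{Add}(\kappa,d^p)$. By Lemma 4(4), there are $\langle\nu\rangle\in T^p$ and $a\in A$ with $a\subseteq f^p\oplus x(\nu)$.

By Lemma 4(3) and $\kappa$-completeness, almost every object $\mu$ satisfies $x(\mu)\cap\operatorname{dom}a=\emptyset$. Restrict the tree of $p^\frown\nu$ to these objects. This gives $q\le p$ with $a\subseteq\pi(q)$.

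By density, $g$ extends a member of every maximal antichain in $V$. So $g$ is total and generic. ∎

### Cardinals up to $\kappa$

For a condition $p$ of length $\ell\ge1$, let
$$L_\ell=\prod_{i<\ell}Q_i(\rho_i,\rho_{i+1}),$$
a poset of size $\rho_\ell$. For $q\le p$, let $\operatorname{low}(q)=\langle c^q_0,\dots,c^q_{\ell-1}\rangle$. For $l\in L_\ell$, let $q[l]$ be the condition obtained by replacing this part of $q$ by $l$.

If $p\in G$, then $\{\operatorname{low}(q):q\in G,\ q\le p\}$ generates a $V$-generic filter $H_\ell$ on $L_\ell$. Moreover, $p[l]\in G$ for every $l\in H_\ell$.

**Lemma 9.** *Let $\delta<\kappa$.*

1. *Every subset of $\delta$ in $V[G]$ belongs to some $V[H_\ell]$.*
2. *The range of every function $h:\delta\to\mathrm{Ord}$ in $V[G]$ is contained in a set of $V$ of $V$-cardinality at most $\kappa$.*

*Proof.* Densely many $p$ have length $\ell\ge1$ with $\rho_\ell>\delta$. Fix such a $p$, and sets $E_\xi$, $\xi<\delta$, that are dense and open for $\le^*$. We first find $p'\le^*p$, with the same lower part, such that for every $\xi$,
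$$\{l\in L_\ell:p'[l]\in E_\xi\}\text{ is dense below }\operatorname{low}(p).\tag{2}$$

Enumerate the pairs $(\xi,l)$ with $l\le\operatorname{low}(p)$ in length $\rho_\ell$. Build a $\le^*$-descending sequence of conditions $p_\eta$, starting with $p$ and all having lower part $\operatorname{low}(p)$. At the step for $(\xi,l)$, choose $q\le^*p_\eta[l]$ in $E_\xi$, and put $p_{\eta+1}=q[\operatorname{low}(p)]$. At limits and at the end, use Lemma 5 and the $\rho_\ell^+$-closure of $Q_\ell(\rho_\ell,\kappa)$ and $S_\ell$. The final condition $p'$ satisfies (2).

If $p'\in G$, then for each $\xi$ there is $l\in H_\ell$ with $p'[l]\in E_\xi\cap G$.

For (1), given a name $\dot a$, let $E_\xi$ be the set of conditions deciding "$\xi\in\dot a$". This is allowed by Lemma 7. Then $p'$ forces that $\dot a$ is computable from $H_\ell$ over $V$.

For (2), let $D_\xi$ be the set of conditions deciding $\dot h(\xi)$, and take $E_\xi=D_\xi^\infty$. Then $p'$ forces that each value of $\dot h$ is decided by one of the conditions $p'[l]^\frown\vec\nu$ lying in $G$. There are only $\kappa$ triples $(\xi,l,\vec\nu)$. ∎

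**Lemma 10.** *In $V[G]$, $\kappa=\aleph_\omega$ and GCH holds below $\kappa$.*

*Proof.* Computing successors in $V$, let
$$\Gamma=\{\omega,\omega_1\}\cup\{\rho_n^{+\xi}:n\ge1,\ \xi\in\{0\}\cup I_n\}.$$
This set is cofinal in $\kappa$ and has order type $\omega$. Let $\mu<\mu'$ be consecutive members. In $V$, the cardinal $\mu'$ is regular and $(\mu')^{<\mu'}=\mu'$, by CH and the goodness of the $\rho_n$.

For all large $\ell$, write $L_\ell=A\times B_\ell$, where $A$ is the product of the factors $\mathrm{Col}(\delta,\cdot)$ with $\delta\le\mu$. The poset $A$ does not depend on $\ell$. It is $\mu'$-cc, has size at most $\mu'$, and collapses all cardinals strictly between $\mu$ and $\mu'$. The poset $B_\ell$ is $\mu'$-closed.

By Easton's lemma and Lemma 9(1), every subset of $\mu$ in $V[G]$ lies in the extension of $V$ by $A$. Hence $|\mu|^+=2^{|\mu|}=\mu'$ in $V[G]$. So $\Gamma$ is exactly the set of infinite cardinals below $\kappa$ in $V[G]$, and GCH holds at each of them. ∎

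### Cardinals above $\kappa$

**Lemma 11.** *Let $\theta>\kappa$ be regular in $V$. The range of every function $h:\theta\to\mathrm{Ord}$ in $V[G]$ is contained in a set of $V$ of $V$-cardinality at most $\theta$.*

*Proof.* Fix a name $\dot h$ and a condition $p$ whose length $\ell$ is so large that the splitting in (R3) exists for all $n>\ell$. The full product $B=\prod_{n>\ell}\mathbb C_n^+$ is $\theta^+$-closed.

Let $q$ have length $m\ge\ell$. Each $[F_n^q]$, for $n>m$, has components in $\mathbb C_n^-$, $\mathbb C_n^+$ and $K$. Let $\operatorname{up}(q)$ be the sequence of its $\mathbb C_n^+$-components. Let the *type* of $q$ consist of its stem and the sequence of its $\mathbb C_n^-$-components. There are at most $\theta^\omega=\theta$ types.

Since $K$ is a filter, Lemma 5 shows that two conditions $q,q'$ of the same type are compatible whenever $f^q,f^{q'}$ are compatible and $\operatorname{up}(q),\operatorname{up}(q')$ are compatible.

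Fix $\xi<\theta$ and a type $\tau$, of length $m$. For $b\in B$, let $X(b,\xi,\tau)$ be the set of ordinals forced to equal $\dot h(\xi)$ by some $q$ of type $\tau$ with $\operatorname{up}(q)\le b\restriction(m,\omega)$. We claim that the open set
$$\{b\in B:|X(b,\xi,\tau)|\le\kappa^+\}$$
is dense.

Suppose it has no member below $b_0$. Build a descending sequence $\langle b_\eta:\eta<\kappa^{++}\rangle$ as follows. At stage $\eta$, choose $q_\eta$ of type $\tau$, with $\operatorname{up}(q_\eta)\le b_\eta\restriction(m,\omega)$, forcing a value of $\dot h(\xi)$ different from all earlier ones. Obtain $b_{\eta+1}$ by replacing $b_\eta\restriction(m,\omega)$ with $\operatorname{up}(q_\eta)$. At limits take lower bounds, which exist since $\kappa^{++}\le\theta^+$.

The $q_\eta$ are pairwise incompatible and the $\operatorname{up}(q_\eta)$ are descending. So the functions $f^{q_\eta}$ are pairwise incompatible. But $\mathrm{Add}(\kappa^+,\lambda)$ is $\kappa^{++}$-cc, since $2^\kappa=\kappa^+$. This proves the claim.

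Choose $b\le\operatorname{up}(p)$ in all $\theta$ of these dense open sets. By Lemma 5, there is $p'\le^*p$ with $\operatorname{up}(p')=b$. Every $q\le p'$ of length $m$ satisfies $\operatorname{up}(q)\le b\restriction(m,\omega)$. Thus $p'$ forces that the range of $\dot h$ is contained in $\bigcup_{\xi,\tau}X(b,\xi,\tau)$, a set of size at most $\theta$. ∎

**Lemma 12.** *All cardinals above $\kappa$ are preserved, and $2^\kappa=\lambda$ in $V[G]$.*

*Proof.* Suppose that a $V$-regular $\mu>\kappa$ has cofinality $\theta<\mu$ in $V[G]$. Then $\theta$ is regular in $V$, and $\theta\ne\kappa$ because $\kappa$ is singular in $V[G]$. By Lemma 9(2) or Lemma 11, $\mu$ has a cofinal subset in $V$ of size at most $\max(\kappa,\theta)<\mu$. This is impossible. So all cardinals above $\kappa$ are preserved, and Lemma 8 gives $2^\kappa\ge\lambda$.

In $V[G]$, $\kappa$ is a strong limit of cofinality $\omega$, so $2^\kappa=\kappa^\omega$. Let $\dot h$ name a function from $\omega$ to $\kappa$, and let $D_i$ be the set of conditions deciding $\dot h(i)$. By Lemma 7 and the countable closure of $\le^*$, some $q\in G$ lies in $\bigcap_iD_i^\infty$. Then $\dot h^G$ is determined by $G$, $q$, and the ground-model set
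$$\{(i,\vec\nu,\xi)\in\omega\times T^q\times\kappa:q^\frown\vec\nu\Vdash\dot h(i)=\xi\}.$$
In $V$ we have $|\mathbb P|=\lambda^\kappa=\lambda$, and for each $q$ there are at most $2^\kappa=\kappa^+$ such sets. Hence $\kappa^\omega\le\lambda$ in $V[G]$. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Let $V$ be the model of Proposition 3, let $G\subseteq\mathbb P$ be generic over $V$, and let $g$ be given by Lemma 8. Put
$$\mathcal N=V[g]\subseteq V[G]=\mathcal M.$$
The model $\mathcal N$ is an $\mathrm{Add}(\kappa,\lambda)$-generic extension of $V$. So it has the same cofinalities as $V_0$ and satisfies $2^\kappa=\lambda$. By Proposition 3(d), $\kappa$ is measurable in $\mathcal N$. Lemmas 10 and 12 give all the assertions about $\mathcal M$. ∎

**Proof of Corollary B.** Let $\mathsf T$ be the theory in the statement. If $\mathsf T$ is consistent, then so is $\mathsf T$ + "there is no transitive set model of $\mathsf T$": pass, if necessary, to a transitive model of least height. Apply Theorem A with $\alpha=2$ over a model of this theory. The resulting $\mathcal N\subseteq\mathcal M$ have the properties Woodin asked for, provided $\mathcal M$ has no inner model with a strong cardinal.

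The existence of a countable transitive model of $\mathsf T$ is a $\Sigma^1_2$ statement. By Shoenfield absoluteness, it is false in $\mathcal M$. An inner model with a strong cardinal would yield such a model, by reflection and the standard forcing of GCH. So $\mathcal M$ has no inner model with a strong cardinal. ∎

**Proof of Theorem C.** Omit the third lottery option in Proposition 3. Then $V$ satisfies GCH, and parts (a)–(c), whose proofs do not use that option, still hold. Define $\mathbb P$ with every $Q_n$ and $R_n$ trivial. Lemmas 4–9 hold with the same proofs.

Every $L_\ell$ is now trivial, so no bounded subsets of $\kappa$ are added. The sequence $\langle\rho_n\rangle$ gives $\kappa$ cofinality $\omega$, and Lemma 9(2) then shows that $\kappa^+$ is preserved. Conditions with the same stem and compatible functions $f$ are compatible, so $\mathbb P$ is $\kappa^{++}$-cc. Thus all cardinals are preserved, and Lemma 8 supplies the $\mathrm{Add}(\kappa,\lambda)$-generic. ∎
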